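\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[left=1.3in,right=1.3in,top=1in,bottom=1in]{geometry}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\pD}{{\partial\mathbb{D}}}
\newcommand{\CH}{{\mathcal H}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CZ}{{\mathcal Z}}
\newcommand{\Ind}{\operatorname{Ind}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Localization for Multi-Dimensional Quantum Walks]{Non-Perturbative Anderson Localization for Quasi-Periodic Quantum Walks in All Dimensions}
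\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study quantum walks on $\Z^d$ with analytic quasi-periodic coins of total winding number one. We show that a resolvent condition at one complex phase implies uniform exponential localization, for every Diophantine frequency vector and every real phase. As an application, we find the exact localization threshold of a family of split-step walks in every dimension, including a quasi-periodic Chalker--Coddington network. The localization length diverges at the threshold with exponent two.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Quantum walks are local unitary evolutions in discrete time. They describe periodically driven lattices and scattering networks, the best known of which is the Chalker--Coddington model of the quantum Hall transition \cite{CC}. A basic question is whether spatial disorder stops such a walk from spreading. In spectral terms one asks for Anderson localization, that is, for a complete set of exponentially decaying eigenfunctions.

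In one dimension transfer matrices are available, and localization is known for several quasi-periodic walks; see, for example, \cite{CFO,CW}. In higher dimensions the known results concern random phases and require the walk to be close to one that does not propagate. This is the setting of Joye \cite{J} and of Asch, Bourget and Joye \cite{ABJ}, who treat the Chalker--Coddington model far from its transition. Numerical work on two-dimensional split-step walks with phase disorder \cite{EA} indicates that localization persists up to the topological transition.

A similar restriction appears for quasi-periodic Schr\"odinger operators on $\Z^d$. The theorems of Bourgain, Goldstein and Schlag \cite{BGS} and Bourgain \cite{B} need large coupling and exclude a set of frequencies. For monotone potentials all Diophantine frequencies are allowed, but the hopping must be small \cite{BLS,KPS} or the dimension must be one \cite{JK19}. The classical exception is the Maryland model \cite{GFP,FP,S}, which is solved by an explicit formula.

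We know of no published localization theorem for coined quasi-periodic walks in dimension $d\ge2$. Here we prove one for walks of degree one, with no smallness assumption on the hopping. For a family of split-step walks it reaches the delocalization threshold.

\subsection{Quasi-periodic quantum walks}

Write $\T=\R/\Z$, $e(t)=e^{2\pi it}$, and $|n|=|n_1|+\dots+|n_d|$. The state space is $\ell^2(\Z^d;\C^s)$, and
\[
\hat\psi(\theta)=\sum_{n\in\Z^d}\psi(n)e(n\cdot\theta),\qquad\theta\in\T^d.
\]
An analytic map $W:\T^d\to\mathrm U(s)$ defines a translation invariant unitary operator by $\widehat{W\psi}=W\hat\psi$. We call $W$ a \emph{balanced shift} if this map is homotopic to a constant. The standard examples are
\begin{equation}\label{shifts}
S_j(\theta)=\begin{pmatrix}e(\theta_j)&0\\0&e(-\theta_j)\end{pmatrix},\qquad1\le j\le d,
\end{equation}
which move spin up one step forward and spin down one step backward in the $j$-th direction. They are balanced because $\mathrm{SU}(2)$ is simply connected.

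Fix a \emph{frequency} $\omega\in\T^d$. An analytic map $C:\T\to\mathrm U(s)$ and a \emph{phase} $x\in\T$ define the \emph{coin operator}
\[
(\mathbf C(x)\psi)(n)=C(x+n\cdot\omega)\psi(n).
\]

\begin{defi}
A \emph{quasi-periodic quantum walk} is a product
\begin{equation}\label{walk}
U(x)=W_r\mathbf C_r(x)\cdots W_1\mathbf C_1(x)
\end{equation}
of balanced shifts and coin operators. Its \emph{degree} is the sum of the winding numbers of $\det C_1,\dots,\det C_r$.
\end{defi}

Throughout the paper we assume that $\|n\cdot\omega\|_\T\ne0$ for $n\ne0$ and that
\begin{equation}\label{freq}
\limsup_{|n|\to\infty}\frac1{|n|}\log\frac1{\|n\cdot\omega\|_\T}=0.
\end{equation}
Every Diophantine vector has these properties.

\subsection{Complex phases}

Let $\T^d_\eta=\{\theta\in\C^d/\Z^d:\max_j|\Im\theta_j|<\eta\}$. Fix $h,y>0$ and $B\ge1$ such that each $W_j$ is holomorphic on $\T^d_h$, each $C_j$ is holomorphic in a neighborhood of $\{|\Im x|\le y\}$, and their norms on these two sets are at most $B$. Then \eqref{walk} defines a bounded operator for $|\Im x|\le y$. It is in general not unitary, but analytic continuation gives
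\begin{equation}\label{reflection}
U(x)^{-1}=U(\bar x)^*.
\end{equation}
We denote by $\Omega$ the unbounded component of the resolvent set of $U(iy)$. For example, $\Omega$ contains the unit circle $\pD$ if some positive power of $U(iy)$ has norm less than one.

\subsection{Main Theorem}

\begin{theorem}\label{main}
Let $U$ be a quasi-periodic quantum walk of degree one. Let $\CK\subset\pD\cap\Omega$ be compact, and put
\[
M=\max_{z\in\CK}\|(z-U(iy))^{-1}\|.
\]
Then for every $x\in\T$, the spectrum of $U(x)$ in $\CK$ is pure point and simple.

Moreover, there are $c=c(d,r,h,B)>0$ and a constant $C$, independent of $x$, such that the following holds with $\gamma=c/M$. Every normalized eigenfunction $\psi$ with eigenvalue in $\CK$ has a center $n_\psi\in\Z^d$ with
\begin{equation}\label{ule}
\|\psi(n)\|\le Ce^{-2\gamma|n-n_\psi|},
\end{equation}
and
\begin{equation}\label{dl}
\sup_{t\in\Z}\big\|[U(x)^t\chi_\CK(U(x))](n,n')\big\|\le Ce^{-\gamma|n-n'|}.
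\end{equation}
\end{theorem}

\begin{remark}
The spectrum of a walk of degree one is the whole circle; see the end of Section~\ref{sindex}. The hypothesis on $\CK$ is open under analytic perturbations of the shifts and coins, and it does not require monotonicity.
\end{remark}

To produce examples, let $\varphi(x)=e(f(x))$, where $f$ is real analytic, $f(x+1)=f(x)+1$, and $f'>0$. Thus $\varphi$ is an arbitrary orientation preserving analytic diffeomorphism from $\T$ to $\pD$. Whenever $\varphi$ appears, we take $y$ so small that
\begin{equation}\label{kappa}
\kappa:=\max_{x\in\T}|\varphi(x+iy)|<1.
\end{equation}
Put $D(x)=\operatorname{diag}(\varphi(x),1,\dots,1)$.

\begin{coro}\label{dark}
Let $W$ be a balanced shift. Let $\CZ$ be the closed set of those $z\in\pD$ for which some $W(\theta)$, $\theta\in\T^d$, has a $z$-eigenvector whose first component vanishes. Then for every $x\in\T$, the walk $W\mathbf D(x)$ has pure point spectrum in $\pD\setminus\CZ$, with exponentially decaying eigenfunctions.
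\end{coro}

Our main application concerns the split-step walks
\begin{equation}\label{split}
U(x)=W\mathbf D(x),\qquad W=S_dR_d\cdots S_1R_1=\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix},
\end{equation}
where $d\ge2$ and $R_1,\dots,R_d\in\mathrm{SU}(2)$ are constant. Set
\[
m=\min_{\theta\in\T^d}|b(\theta)|.
\]
Let $\gamma_*$ be the supremum of the rates $\gamma$ for which \eqref{dl} holds with $\CK=\pD$ and some $C$. The \emph{localization length} is $1/\gamma_*$.

\begin{theorem}\label{transition}
There is $c=c(d,\varphi,y)>0$ such that the following hold for every $x\in\T$.
\begin{enumerate}
\item If $m>0$, then the walk \eqref{split} has an orthonormal basis of uniformly exponentially localized eigenfunctions, and
\[
cm^2\le\gamma_*\le-\tfrac12\log(1-m^2).
\]
\item The localization and the lower bound in {\rm(1)} persist if each $R_j$ is replaced by an analytic quasi-periodic coin $C_j$ with $\|C_j(x)-R_j\|\le cm^2$ for $|\Im x|\le y$.
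\item If $m=0$, then the walk \eqref{split} is not dynamically localized. There is $c'>0$ such that for $\psi_0=\delta_0\otimes e_\downarrow$, all $p>0$ and all $t\ge1$,
\[
\sum_n|n|^p\|(U(x)^t\psi_0)(n)\|^2\ge c'\,t^{p-(d-1)/2}.
\]
\end{enumerate}
\end{theorem}

For $d=2$, \eqref{split} is a Chalker--Coddington network with a quasi-periodic phase on one of the four links of each cell, and $m=0$ is its critical line. Part (2) allows small quasi-periodic modulations of all the other links and of the tunneling amplitudes. For $d=3$ the set $\{m=0\}$ has interior, so there is a transition between an insulating phase and a phase with at least diffusive spreading. Both phase diagrams are computed in Section~\ref{sdiagrams}.

\begin{remark}
Our method needs degree one. It does not treat walks of other degrees or the Chalker--Coddington model with independent random phases. We also do not determine the spectral type when $m=0$.
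\end{remark}

The proof uses Aubry duality in the form of \cite{GJLS}, and complex phases as introduced by Herman \cite{H}. Deducing localization from reducibility of a dual cocycle is a known strategy \cite{JK16,AYZ}, and finite-dimensional center bundles for long-range operators are studied by Li, Wang, You and Zhou \cite{LWYZ}. We show by an index computation that the slowly growing solutions of the dual equation form a trivial line bundle. The dual cocycle is therefore scalar, and reducing it takes only one linear cohomological equation, as in the Maryland model.

\section{A Dual Operator}

Let $J$ be the shift $(J\Psi)_k=\Psi_{k+1}$ on sequences $\Psi:\Z\to\C^s$. To a balanced shift $W$ and a coin $C(x)=\sum_lC^{(l)}e(lx)$ we associate
\[
(\widetilde W(\theta)\Psi)_k=W(\theta+k\omega)\Psi_k,\qquad\widetilde C=\sum_{l\in\Z}C^{(l)}J^l.
\]
The \emph{dual walk} is $\widetilde U(\theta)=\widetilde W_r(\theta)\widetilde C_r\cdots\widetilde W_1(\theta)\widetilde C_1$. Like each of its factors, it is \emph{covariant}:
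\begin{equation}\label{cov}
J\widetilde U(\theta)=\widetilde U(\theta+\omega)J.
\end{equation}

We use the Hilbert spaces $\CH_v$, $|v|\le y$, and $\CH$, with norms
\[
\|\Psi\|_{\CH_v}^2=\sum_ke^{4\pi vk}\|\Psi_k\|^2,\qquad
\|\Psi\|_\CH^2=\sum_ke^{-4\pi y|k|}\|\Psi_k\|^2.
\]
The spaces $\CH_{\pm y}$ embed continuously in $\CH$. If $P$ denotes restriction to $k\ge0$, then
\begin{equation}\label{splitH}
\CH=P\CH_{-y}\oplus(1-P)\CH_y
\end{equation}
isometrically.

On each of these spaces $\|J^l\|\le e^{2\pi y|l|}$, so the series for $\widetilde C$ converges in norm. Since $[P,J^l]$ has finite rank, $\widetilde U(\theta)$ and its factors commute with $P$ modulo compact operators. They depend holomorphically on $\theta\in\T^d_h$ in operator norm.

Multiplication by $e^{2\pi vk}$ maps $\CH_v$ unitarily onto $\CH_0$ and turns $J$ into $e(iv)J$. Hence working on $\CH_v$ amounts to replacing each $C_j$ by $C_j(\cdot+iv)$ and working on $\CH_0$. In particular, $\widetilde C_j$ is invertible on $\CH_v$ and has norm at most $B$ there.

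\begin{lemma}\label{duality}
Let $|v|\le y$, and let $\zeta$ belong to the resolvent set of $U(iv)$. Then for every $\theta\in\T^d$ the operator $\zeta-\widetilde U(\theta)$ is invertible on $\CH_v$, and
\[
\|(\zeta-\widetilde U(\theta))^{-1}\|_{\CH_v\to\CH_v}\le\|(\zeta-U(iv))^{-1}\|.
\]
\end{lemma}

\begin{proof}
The operators $U(n\cdot\omega+iv)$, $n\in\Z^d$, are unitarily equivalent by translation. A bound on the inverse passes to norm limits. Since the points $n\cdot\omega$ are dense in $\T$, the same resolvent bound therefore holds for all $U(x+iv)$, $x\in\T$.

The formula
\[
\Psi_k(\theta)=\int_\T e(kx)\hat\psi(x,\theta+k\omega)\,dx
\]
defines a unitary map from $L^2(\T\times\Z^d;\C^s)$ to $L^2(\T^d\times\Z;\C^s)$. It turns $W$ into $\widetilde W$ and multiplication by $e(x+n\cdot\omega)$ into $J$. Thus the direct integral of $U(x+iv)$ is unitarily equivalent to that of $\widetilde U(\theta)$ acting on $\CH_v$. This proves the assertion for almost every $\theta$, and norm continuity gives it for every $\theta$.
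\end{proof}

\section{Estimating the Dual Green's Functions}

In Sections 3--5 we assume the hypotheses of Theorem~\ref{main}. For $z\in\CK$, let
\[
A(\theta)=z-\widetilde U(\theta):\CH\to\CH,
\]
and let $A_\pm(\theta)$ be the same operator acting on $\CH_{\pm y}$. We add a subscript $z$ when the dependence on $z$ matters.

\begin{lemma}\label{green}
There is $c_0=c_0(d,r,h,B)>0$ such that, with $\eta=c_0/M$, both $A_+(\theta)$ and $A_-(\theta)$ are invertible for all $\theta\in\T^d_{3\eta}$ and $z\in\CK$.
\end{lemma}

\begin{proof}
By \eqref{reflection} and $|z|=1$,
\[
z-U(-iy)=-z\,U(-iy)\,(z-U(iy))^*.
\]
Hence $\|(z-U(-iy))^{-1}\|\le B^rM$. Lemma~\ref{duality} gives $\|A_\pm(\theta)^{-1}\|\le B^rM$ for real $\theta$.

Since $M\ge(1+B^r)^{-1}$, a small $c_0$ ensures $3\eta\le h/2$. Cauchy's estimates then give
\[
\|A_\pm(\theta)-A_\pm(\Re\theta)\|\le L\eta,\qquad\theta\in\T^d_{3\eta},
\]
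with $L=L(d,r,h,B)$. If also $LB^rc_0\le1/2$, a Neumann series completes the proof.
\end{proof}

\begin{coro}\label{projection}
For $\theta\in\T^d_{3\eta}$ the operator $A(\theta)$ is surjective. There is a bounded idempotent $Q_z(\theta)$ with range $\ker A_z(\theta)$, which is holomorphic in $\theta$ and jointly continuous in $(z,\theta)$.
\end{coro}

\begin{proof}
By \eqref{splitH}, the operator
\[
G(\theta)=A_-(\theta)^{-1}P+A_+(\theta)^{-1}(1-P)
\]
is bounded on $\CH$, and $AG=1$. Take $Q=1-GA$.
\end{proof}

\section{The Index Bundle and Reducibility}\label{sindex}

In this section we show that $\ker A(\theta)$ is a line, and that $J$ acts on these lines as a constant in a suitable trivialization.

\subsection{The Index of a Covariant Family}

Let $X$ be the compact space obtained from $\T^d\times[0,1]$ by identifying $(\theta,1)$ with $(\theta+\omega,0)$. Over $X$ form the Hilbert bundle with fiber $\CH$ and gluing
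\[
(\theta,1,\Psi)\sim(\theta+\omega,0,J\Psi).
\]
Call a norm continuous family $F(\theta)$, $\theta\in\T^d$, of Fredholm operators on $\CH$ \emph{admissible} if $F(\theta)-J^{-1}F(\theta+\omega)J$ is compact for every $\theta$. In that case
\begin{equation}\label{interp}
(1-t)F(\theta)+tJ^{-1}F(\theta+\omega)J,\qquad0\le t\le1,
\end{equation}
is a Fredholm endomorphism of the bundle. Denote its index by $\Ind F\in K(X)$. By the properties recalled in Appendix~\ref{aindex}, $\Ind F$ is additive under products, and it is unchanged by compact perturbations and admissible homotopies.

Let $\mathfrak G_\pm$ be the group of norm continuous covariant families of invertible operators on $\CH_{\pm y}$ that commute with $P$ modulo compacts. For $V\in\mathfrak G_-$ and $V'\in\mathfrak G_+$, use \eqref{splitH} to define the following operators on $\CH$:
\[
T_-(V)=PVP+(1-P),\qquad T_+(V')=P+(1-P)V'(1-P).
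\]
The maps $T_\pm$ are multiplicative modulo compacts, so their values are Fredholm. They are admissible because $J^{-1}PJ-P$ has finite rank.

\begin{prop}\label{index}
The family $A$ is admissible, and $\Ind A$ is the class of the trivial line bundle.
\end{prop}

\begin{proof}
Since $[P,A]$ is compact, $A$ equals $T_-(A_-)T_+(A_+)$ modulo compacts. Thus $A$ is admissible and
\[
\Ind A=\Ind T_-(A_-)+\Ind T_+(A_+).
\]
Choose a path $z_\tau$ from $z$ to $\infty$ in $\Omega\setminus\{0\}$. By Lemma~\ref{duality}, the operators $1-z_\tau^{-1}\widetilde U$ are invertible on $\CH_y$. They connect $z^{-1}A_+$ to the identity in $\mathfrak G_+$, so $\Ind T_+(A_+)=0$.

By \eqref{reflection}, the points $1/\bar z_\tau$ lie in the resolvent set of $U(-iy)$. Hence the operators $\widetilde U-1/\bar z_\tau$ are invertible on $\CH_{-y}$. They connect $-A_-$ to $\widetilde U$ in $\mathfrak G_-$. It follows that
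\[
\Ind A=\Ind T_-(\widetilde U)=\sum_{j=1}^r\big(\Ind T_-(\widetilde W_j)+\Ind T_-(\widetilde C_j)\big).
\]

A homotopy from $W_j$ to the identity gives a path in $\mathfrak G_-$, so $\Ind T_-(\widetilde W_j)=0$.

The family $T_-(\widetilde C_j)$ does not depend on $\theta$. Its index is therefore pulled back from a circle under the map $(\theta,t)\mapsto t\bmod1$. Complex vector bundles on a circle are trivial, so this index is an integer multiple of the trivial line bundle. The integer is the Fredholm index of the block Toeplitz operator $P\widetilde C_jP$, whose symbol is $C_j(\cdot-iy)$. By the Gohberg--Krein theorem \cite{GK}, it equals the winding number of $\det C_j(\cdot-iy)$, which is that of $\det C_j$. The sign is fixed by the scalar symbol $e(x)$, for which $PJP$ is the backward shift and has index $+1$. These winding numbers add up to the degree of $U$, which is one.
\end{proof}

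\subsection{The Dual Cocycle}

\begin{lemma}\label{section}
For each $z\in\CK$ there is a nowhere vanishing holomorphic map $\Psi:\T^d_{3\eta}\to\CH$ such that $\Psi(\theta)$ spans $\ker A(\theta)$ and
\begin{equation}\label{cocycle}
J\Psi(\theta)=e^{\lambda(\theta)}\Psi(\theta+\omega),
\end{equation}
where $\lambda:\T^d_{3\eta}\to\C$ is holomorphic.
\end{lemma}

\begin{proof}
The family $A$ is exactly covariant, so \eqref{interp} equals $A(\theta)$ for all $t$. It is also surjective. Therefore $\Ind A$ is the class of the vector bundle $\ker A$ over $X$. By Proposition~\ref{index}, this bundle has rank one and is stably trivial. Taking determinants shows that it is trivial.

Thus there is a continuous nowhere vanishing $\Phi(\theta,t)\in\ker A(\theta)$ with $J\Phi(\theta,1)=\Phi(\theta+\omega,0)$. Write $\Phi(\theta,t)=q(\theta,t)\Phi(\theta,0)$. Then
\[
J\Phi(\theta,0)=q(\theta,1)^{-1}\Phi(\theta+\omega,0),
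\]
and $q(\cdot,1):\T^d\to\C\setminus\{0\}$ is homotopic to a constant.

The rank of the idempotent $Q(\theta)$ is locally constant, so it is one throughout $\T^d_{3\eta}$. Its range is a holomorphic line bundle, which is topologically trivial because $\T^d_{3\eta}$ deformation retracts onto $\T^d$. The domain $\T^d_{3\eta}$ is a product of annuli and hence a Stein manifold. On a Stein manifold, a topologically trivial holomorphic line bundle is holomorphically trivial \cite[Chapter VII]{Ho}. This provides $\Psi$.

By \eqref{cov}, $J\Psi(\theta)=\rho(\theta)\Psi(\theta+\omega)$ with $\rho$ holomorphic and nowhere zero. Writing $\Psi(\theta)=w(\theta)\Phi(\theta,0)$ on $\T^d$, we find
\[
\rho(\theta)=\frac{w(\theta)}{w(\theta+\omega)\,q(\theta,1)}.
\]
This function is homotopic to a constant, so $\rho$ has a holomorphic logarithm $\lambda$ on $\T^d_{3\eta}$.
\end{proof}

\begin{prop}\label{reducible}
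For each $z\in\CK$ there are $\xi_z\in\C$ and a nowhere vanishing holomorphic map $\Xi_z:\T^d_\eta\to\CH$, spanning $\ker A_z$, such that
\begin{equation}\label{bloch}
J\Xi_z(\theta)=e(\xi_z)\Xi_z(\theta+\omega).
\end{equation}
The sequence $g_z$ defined by $\hat g_z=(\Xi_z)_0$ is nonzero, and
\begin{equation}\label{decay}
\|g_z(n)\|\le Ce^{-2\pi\eta|n|}\|g_z\|_{\ell^2}
\end{equation}
with $C$ independent of $z\in\CK$.
\end{prop}

\begin{proof}
Let $\lambda(\theta)=\sum_n\lambda_ne(n\cdot\theta)$ be as in \eqref{cocycle}, and put
\[
p(\theta)=\sum_{n\ne0}\frac{\lambda_n}{e(n\cdot\omega)-1}\,e(n\cdot\theta).
\]
By \eqref{freq}, $\lambda\mapsto p$ is a bounded linear map from $H^\infty(\T^d_{2\eta})$ to $H^\infty(\T^d_\eta)$. We have $\lambda(\theta)=\lambda_0+p(\theta+\omega)-p(\theta)$. Hence $\Xi_z=e^p\Psi$ satisfies \eqref{bloch} with $\xi_z=\lambda_0/(2\pi i)$.

Iterating \eqref{bloch} gives $(\Xi_z)_k(\theta)=e(k\xi_z)\hat g_z(\theta+k\omega)$, so $g_z\ne0$. Since $\hat g_z$ is bounded on $\T^d_\eta$, \eqref{decay} holds with some constant.

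It remains to make the constant uniform. Fix $z_0\in\CK$. For $z\in\CK$ near $z_0$, use the section $\Psi_z=Q_z\Psi_{z_0}$ in the construction above. On the closure of $\T^d_{2\eta}$ it vanishes nowhere and depends continuously on $z$, and the logarithm $\lambda$ can be chosen to depend continuously on $z$ as well. Then $\hat g_z$ is continuous in $z$ with values in $H^\infty(\T^d_\eta;\C^s)$. So one constant works near $z_0$, and finitely many such neighborhoods cover $\CK$.
\end{proof}

\begin{remark}
The same Toeplitz computation shows that $P\widetilde U(\theta)P$ has index one on $P\CH_0$. If some $z\in\pD$ were in the resolvent set of $U(0)$, the invertible operators $(1-\tau)\widetilde U(\theta)-\tau z$, $0\le\tau\le1$, would connect $\widetilde U(\theta)$ to a scalar, and that index would be zero. Hence $\sigma(U(0))=\pD$. By translation and norm continuity, $\sigma(U(x))=\pD$ for all $x\in\T$.
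\end{remark}

\section{Proof of Theorem~\ref{main}}

Fix $x\in\T$ and $z\in\CK$, and let $\psi\ne0$ be a polynomially bounded solution of
\[
U(x)\psi=z\psi.
\]
We show that $\psi$ is a multiple of a translate of $g_z$.

For $t\in\T$ and $w\in\C^s$, let $E_tw$ be the sequence $(e(kt)w)_{k\in\Z}$. Its norm in $\CH$ is a constant multiple of $\|w\|$. Hence
\[
\Psi(\theta)=\sum_{n\in\Z^d}e(n\cdot\theta)\,E_{x+n\cdot\omega}\psi(n)
\]
is an $\CH$-valued distribution on $\T^d$. Its components are
\begin{equation}\label{components}
\Psi_k(\theta)=e(kx)\hat\psi(\theta+k\omega).
\end{equation}
The map $\psi\mapsto\Psi$ intertwines $W_j$ with $\widetilde W_j$ by \eqref{components}. It intertwines $\mathbf C_j(x)$ with $\widetilde C_j$ because $\widetilde C_jE_t=E_tC_j(t)$. Therefore $A\Psi=0$, and so $\Psi=(1-GA)\Psi=Q\Psi$. These products make sense because $A$ and $G$ are smooth in $\theta$.

Write $Q(\theta)\Phi=\ell_\theta(\Phi)\,\Xi_z(\theta)$, where $\ell_\theta$ is a smooth family of bounded linear functionals. Then $\Psi=u\,\Xi_z$ with the scalar distribution $u=\ell_\theta(\Psi)$. By \eqref{components}, $J\Psi(\theta)=e(x)\Psi(\theta+\omega)$. Comparing this with \eqref{bloch} and applying $\ell_{\theta+\omega}$, we get
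\[
e(\xi_z)u(\theta)=e(x)u(\theta+\omega).
\]
The Fourier coefficients of $u$ therefore satisfy
\[
\big(e(\xi_z)-e(x+n\cdot\omega)\big)u_n=0,\qquad n\in\Z^d.
\]
The numbers $e(x+n\cdot\omega)$ are distinct, and $u\ne0$. So $u_n\ne0$ for exactly one $n=n_\psi$, which is determined by $x$ and $z$. The component $k=0$ of $\Psi=u\,\Xi_z$ now reads
\[
\psi(n)=u_{n_\psi}\,g_z(n-n_\psi).
\]

Thus every generalized eigenvalue in $\CK$ is a simple eigenvalue, and \eqref{decay} gives \eqref{ule} with $\gamma=\pi\eta=\pi c_0/M$. The spectral measures of $U(x)$ are carried by its generalized eigenvalues (Appendix~\ref{aschnol}). There are only countably many eigenvalues, so the spectrum in $\CK$ is pure point.

The passage from \eqref{ule} to \eqref{dl} is standard \cite{DJLS}. By \eqref{ule} there is a radius $N$ such that every normalized eigenfunction has at least half of its mass within distance $N$ of its center. By Bessel's inequality, at most $2s(2N+1)^d$ eigenfunctions share a center. The eigenfunction expansion then bounds the left-hand side of \eqref{dl} by
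\[
C\sum_{l\in\Z^d}e^{-2\gamma|n-l|}e^{-2\gamma|n'-l|}\le C'e^{-\gamma|n-n'|}.
\]
This proves Theorem~\ref{main}. \qed

\section{Split-Step Walks and the Chalker--Coddington Network}

In this section we verify the hypothesis of Theorem~\ref{main} for $U(x)=W\mathbf D(x)$, which has degree one. Write $\psi=(u,v)$, where $u$ is the first component. By \eqref{kappa},
\begin{equation}\label{loss}
\|U(iy)\psi\|^2\le\|\psi\|^2-(1-\kappa^2)\|u\|^2.
\end{equation}
In particular, $U(iy)$ is a contraction.

\subsection{General Shifts}

\begin{proof}[Proof of Corollary~\ref{dark}]
Suppose that $z\in\pD$ is in the spectrum of $U(iy)$. It is then a boundary point of the spectrum, so there are unit vectors $\psi_j=(u_j,v_j)$ with $(U(iy)-z)\psi_j\to0$. By \eqref{loss}, $u_j\to0$. Hence $\|v_j\|\to1$ and $(W-z)(0,v_j)\to0$. By Plancherel's theorem and compactness of $\T^d$, some $W(\theta)-z$ fails to be injective on $\{0\}\oplus\C^{s-1}$. That is, $z\in\CZ$.

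Since $U(iy)$ is a contraction, it follows that $\pD\setminus\CZ\subset\Omega$. Apply Theorem~\ref{main} to compact sets exhausting $\pD\setminus\CZ$.
\end{proof}

\subsection{Localization up to the Threshold}

\begin{lemma}\label{contraction}
For the walk \eqref{split},
\[
\|U(iy)^2\|\le1-\delta,\qquad\delta=\frac{(1-\kappa^2)m^2}{10}.
\]
\end{lemma}

\begin{proof}
Let $\psi=(u,v)$ be a unit vector, and let $u'$ be the first component of $U(iy)\psi$. Since $|a|\le1$ and $|b|\ge m$, we have $\|u'\|\ge m\|v\|-\|u\|$. Therefore
\[
m\le m\|u\|+m\|v\|\le2\|u\|+\|u'\|,
\]
and so $\|u\|^2+\|u'\|^2\ge m^2/5$. Two applications of \eqref{loss} give $\|U(iy)^2\psi\|^2\le1-2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transition}]
Assume first that $m>0$. Let $U'$ be obtained from $U$ by replacing each $R_j$ by a coin $C_j$ with
\[
\|C_j(x)-R_j\|\le\varepsilon:=\frac{\delta}{12d},\qquad|\Im x|\le y.
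\]
The choice $U'=U$ is allowed. Since $\varepsilon<1$, each $\det C_j$ has winding number zero, so $U'$ has degree one. Moreover,
\[
\|U'(iy)-U(iy)\|\le(1+\varepsilon)^d-1\le2d\varepsilon.
\]
Thus $\|U'(iy)\|\le2$ and $\|U'(iy)^2\|\le1-\delta+6d\varepsilon=1-\delta/2$. Consequently $\pD$ lies in the unbounded component of the resolvent set of $U'(iy)$, and for $z\in\pD$,
\[
\|(z-U'(iy))^{-1}\|=\|(z+U'(iy))(z^2-U'(iy)^2)^{-1}\|\le\frac6\delta.
\]
We may take $r=d$, $h=1$, and $B$ depending only on $\varphi$ and $y$. Theorem~\ref{main} with $\CK=\pD$ now gives (2), as well as the localization and the lower bound in (1).

For the remaining assertions, let $m\ge0$ and consider $U(x)^t\psi_0$. In each step, $n_d$ increases by one if the outgoing spin is up and decreases by one if it is down. To reach the hyperplane $n_d=-t$ at time $t$, the spin must be down after every step. Since $\mathbf D(x)$ acts trivially on spin down, the restriction of $U(x)^t\psi_0$ to this hyperplane has Fourier transform $\overline{a(\theta)}^{\,t}e_\downarrow$. Hence
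\begin{equation}\label{front}
\sum_{n:\,n_d=-t}\|(U(x)^t\psi_0)(n)\|^2=\int_{\T^d}(1-|b(\theta)|^2)^t\,d\theta.
\end{equation}

At most $(2t+1)^{d-1}$ sites contribute on the left, and each has $|n|\ge t$. If \eqref{dl} holds with $\CK=\pD$ and rate $\gamma>0$, the left-hand side is at most $C^2(2t+1)^{d-1}e^{-2\gamma t}$. The $t$-th root of the right-hand side tends to $1-m^2$. This gives the upper bound in (1).

Finally, $|b|$ is Lipschitz and does not depend on $\theta_d$. If it has a zero, then $|b|^2\le1/(2t)$ on a set of measure at least a constant times $t^{-(d-1)/2}$. On that set the integrand in \eqref{front} is at least $1/2$, and (3) follows.
\end{proof}

\subsection{Phase Diagrams}\label{sdiagrams}

Take
\[
R_j=\begin{pmatrix}\cos\vartheta_j&\sin\vartheta_j\\-\sin\vartheta_j&\cos\vartheta_j\end{pmatrix},\qquad0\le\vartheta_j\le\frac\pi2,
\]
and denote the entries in \eqref{split} by $a_d,b_d$.

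For $d=2$ the walker alternates between horizontal and vertical links and turns left or right at each node. This is the Chalker--Coddington network, with scattering matrices $R_1$ and $R_2$ at its two kinds of nodes. We have
\[
|b_2(\theta)|=\big|\cos\vartheta_2\sin\vartheta_1\,e(\theta_1)+\sin\vartheta_2\cos\vartheta_1\,e(-\theta_1)\big|,
\]
so $m=|\sin(\vartheta_1-\vartheta_2)|$. The network is therefore dynamically localized if and only if $\vartheta_1\ne\vartheta_2$. As the critical line is approached, the localization length is comparable to $|\vartheta_1-\vartheta_2|^{-2}$. On that line the mean square displacement of $\psi_0$ is at least $c't^{3/2}$.

For $d=3$, write $|b_2|=\sin\chi$ and $|a_2|=\cos\chi$ with $0\le\chi\le\pi/2$. As $\theta_1$ varies, $\chi$ ranges over the interval
\[
I=\big[\,|\vartheta_1-\vartheta_2|,\ \min(\vartheta_1+\vartheta_2,\ \pi-\vartheta_1-\vartheta_2)\,\big].
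\]
We have $|b_3|=|b_2\cos\vartheta_3+\bar a_2\sin\vartheta_3|$. Its minimum over $\theta_2$ is $|\sin(\chi-\vartheta_3)|$, so
\[
m=\sin\big(\operatorname{dist}(\vartheta_3,I)\big).
\]
The condition $\vartheta_3\in I$ describes a solid tetrahedron in the cube of angles. In this tetrahedron the mean square displacement of $\psi_0$ is at least $c't$. Everywhere outside it the walk is localized, and the localization length diverges like the inverse square of the distance to the tetrahedron.

\section{Appendix}

\subsection{The Index of a Fredholm Family}\label{aindex}

A norm continuous Fredholm endomorphism $F$ of a separable infinite-dimensional Hilbert bundle over a compact manifold $X$ has an index in $K(X)$ with the following properties.
\begin{enumerate}
\item It is invariant under homotopies, and hence under compact perturbations.
\item The index of a product is the sum of the indices, and an invertible family has index zero.
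\item It commutes with pullback under continuous maps.
\item If every fiber of $F$ is surjective, then $\ker F$ is a vector bundle and the index is its class.
\end{enumerate}
See \cite[Appendix]{A} for trivial bundles. Every bundle of this kind is trivial by Kuiper's theorem \cite{K}.

\subsection{Generalized Eigenfunctions}\label{aschnol}

Let $U$ be unitary on $\ell^2(\Z^d;\C^s)$, with matrix elements decaying exponentially away from the diagonal. Let $\mu_{\alpha\beta}$ be its spectral measures in the standard basis, indexed by $\alpha=(n,j)$. Put
\[
w_\alpha=(1+|n|)^{-d-1},\qquad\mu=\sum_\alpha w_\alpha\mu_{\alpha\alpha},\qquad F_{\alpha\beta}=\frac{d\mu_{\alpha\beta}}{d\mu}.
\]
Every spectral measure of $U$ is absolutely continuous with respect to $\mu$. For $\mu$-almost every $z$,
\[
\sum_\alpha w_\alpha F_{\alpha\alpha}(z)=1,\qquad
|F_{\alpha\beta}(z)|\le(w_\alpha w_\beta)^{-1/2},\qquad
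\sum_{\alpha'}U_{\alpha\alpha'}F_{\alpha'\beta}(z)=zF_{\alpha\beta}(z).
\]
For such $z$, some column of $F(z)$ is a nonzero polynomially bounded solution of $U\psi=z\psi$.

\end{document}
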